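\documentclass[11pt]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\epsilon}
\newcommand{\TB}{\textsc{Telephone Broadcast}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\bag}{\mathrm{bag}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Approximating Broadcast Time in Planar and Bounded-Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \TB\ a message must reach all vertices of a graph in as few rounds as
possible, and an informed vertex can call one neighbor per round. The best
polynomial-time approximation ratio known has been $O(\log n/\log\log n)$, even
for planar graphs and for graphs of bounded treewidth. We give a polynomial-time
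$(2+\eps)$-approximation for planar graphs, and a $(1+\eps)$-approximation in
time $2^{(w/\eps)^{O(1)}}n^{O(1)}$ for graphs of treewidth $w$. The second
result answers a question of Aminian, Kamali, Seyed-Javadi and Sumedha, who
asked for an approximation scheme on cactus graphs and on graphs of bounded
pathwidth. Both algorithms build on Lampis's technique of shrinking a
subtraction-free dynamic program by multiplicative rounding, which we extend
from numbers to distance functions along shortest paths.
\end{abstract}

\section{Introduction}

Broadcasting is one of the oldest optimization problems on communication
networks. A source $s$ of a connected graph $G$ holds a message. In each round,
every vertex that has the message may pass it to one neighbor. \TB, also called
\textsc{Minimum Broadcast Time}, asks for a protocol that informs all vertices
in the minimum number of rounds, which we denote by $\OPT$.

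The problem is easy on trees, but the usual methods for tree-like and planar
graphs have had little success with it. It is NP-hard already for treewidth 2.
For planar graphs, and for graphs of bounded treewidth, we know of no earlier
polynomial-time algorithm that beats the ratio $O(\log n/\log\log n)$ available
for all graphs. In this paper we remove the dependence on $n$ in both cases.
The following is representative.

\begin{theorem}[partial statement]
For every fixed $\eps>0$, \TB\ has a polynomial-time $(2+\eps)$-approximation
algorithm on planar graphs.
\end{theorem}
\setcounter{theorem}{0}

For bounded treewidth the same algorithm achieves ratio $1+\eps$, in FPT time.

\subsubsection*{Paper overview:}
Our starting point is an idea of Lampis \cite{Lampis}. If a dynamic program
stores large numbers but never subtracts them, it is enough to know each number
up to a factor $1+\delta$. On a balanced decomposition the errors compound only
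once per level, so $1/\delta$ can be logarithmic and each number has
polylogarithmically many relevant values. We use this deterministic form of the
idea, and do not need its randomized version for unbalanced trees.

The natural numbers to store here are counters: how many calls must a vertex
make within $t$ rounds of being informed? It will suffice to ask this for
$O(\log\log n)$ values of $t$. Exact counters would still give tables of size
$n^{O(\log\log n)}$, whereas rounded ones give $2^{O((\log\log n)^2)}$. Three
obstacles remain.

First, a separator of a planar graph consists of long shortest paths, and we
cannot afford counters for all their vertices. We give each vertex two separate
budgets of calls, one for each side of its path. After this, only a constant
number of budgets are shared between a subproblem and the rest of the graph.
This is the source of the factor 2.

Second, we must also round the times at which vertices are informed. The message
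may cross separators very many times on its way to a vertex, and each crossing
adds an error. We therefore optimize a relaxation in which times depend on each
other only from the top of the decomposition downwards, while the calls that
carry the message upwards are free. We prove that the free calls can be put back
with a loss of a factor $1+O(\eps)$ and $O(\log n)$ extra rounds, for fixed width
and $\eps$. If $\OPT$ is too small to absorb these rounds, then it is small
enough for us to store times exactly.

Third, the dynamic program for the relaxation stores distances to all vertices
of a shortest path. Rounding these one by one is too expensive. We show that the
whole vector of distances has only $2^{O(1/\delta)}n^{O(1)}$ essentially
different values. This is polynomial for the precision that the rounding
technique requires.

\subsubsection*{Summary of results:}
All our algorithms are deterministic and output a protocol.

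\begin{theorem}\label{thm:planar}
Given an $n$-vertex connected planar graph, a source and $\eps\in(0,1)$, a
protocol with at most $(2+\eps)\OPT$ rounds can be found in time
$n^{O(1/\eps^5)}$.
\end{theorem}

\begin{theorem}\label{thm:tw}
Given an $n$-vertex connected graph of treewidth $w$, a source and
$\eps\in(0,1)$, a protocol with at most $(1+\eps)\OPT$ rounds can be found in
time $2^{(w/\eps)^{O(1)}}n^{O(1)}$.
\end{theorem}

Since $\OPT$ is an integer smaller than $n$ and the problem is NP-hard for $w=2$,
the time in Theorem \ref{thm:tw} cannot be made polynomial in $1/\eps$ unless
P$=$NP. We do not know whether the factor 2 in Theorem \ref{thm:planar} is
needed. A much simpler argument removes it when degrees are bounded.

\begin{theorem}\label{thm:deg}
For every fixed $\Delta$, \TB\ has a polynomial-time approximation scheme on
planar graphs of maximum degree $\Delta$.
\end{theorem}

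The three theorems are proved in Section \ref{sec:algs}.

\subsubsection*{Previous work:}
\TB\ is NP-hard in general and polynomial on trees \cite{SCH}. Ravi gave an
$O(\log^2n/\log\log n)$-approximation \cite{Ravi}. The ratio was improved to
$O(\log n)$ by Bar-Noy et al.\ \cite{BGNS} and to $O(\log n/\log\log n)$ by Elkin
and Kortsarz \cite{EK06}. On general graphs it is NP-hard to achieve ratio
$3-\eps$ \cite{EK05}.

Sparse graphs have been studied from the start. Kortsarz and Peleg obtained
ratio $O(\log n)$ for series-parallel graphs \cite{KP}, and Marathe et al.\
obtained $O(\log n/\log\log n)$ for bounded treewidth \cite{Marathe}. Iglesias et
al.\ used shortest-path separators to get a polylogarithmic ratio for a
multi-commodity version on planar graphs \cite{IRRS}.

Tale proved NP-hardness for treewidth 2 \cite{Tale}. It persists for cactus
graphs of pathwidth 2 \cite{AKSS,Egami} and for bounded treedepth \cite{Egami}.
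The positive results closest to ours are those of Aminian et al.\ \cite{AKSS},
who achieve ratio 2 on cactus graphs and ratio $O(4^p)$ on graphs of pathwidth
$p$. They ask whether these two classes admit approximation schemes, and Theorem
\ref{thm:tw} shows that both do. Bringolf et al.\ \cite{BHKS} gave efficient
schemes for two families of treewidth 2, namely cycles that share one vertex and
paths that share both endpoints. Kar et al.\ \cite{KPRS} gave a 2-approximation
in time $n^{O(k)}$ for graphs that are $k$ vertex deletions away from a path.
Theorem \ref{thm:tw} covers these classes too. As for exact algorithms, Egami et
al.\ \cite{Egami} decide whether $\OPT\le T$ in time $2^{O(Tw)}n^{O(1)}$. See
\cite{BFV} for other parameters.

Besides \cite{Lampis}, we borrow the partition of planar graphs into shortest
paths due to Pilipczuk and Siebertz \cite{PS}, and the portals of Thorup
\cite{Thorup} and Klein \cite{Klein}. Cutting a route at the separators that it
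meets, from the top down, is also familiar from this work on distance oracles.
We implement rounding by keeping one true solution from each group of similar
ones, which is the classical trimming method (see \cite{Woeginger}).

\section{Definitions and Preliminaries}\label{sec:prelim}

The graph $G(V,E)$ is simple and connected, with $n\ge2$ vertices. Logarithms
have base 2. Every edge gives two \emph{arcs} $uv$ and $vu$. The arc $uv$ has
tail $u$ and head $v$. Protocols may contain useless calls to informed vertices.
If $\ecc(s)$ is the largest distance from $s$, then $\ecc(s)\le\OPT<n$.

A \emph{geodesic} is a shortest path of $G$, possibly a single vertex. It is an
induced path with at most $2\,\ecc(s)$ edges, and no vertex has more than three
neighbors on it.

We describe protocols by arc lengths.

\begin{definition}
A \emph{delay function} $d$ gives each arc a value in $[1,\infty]$. For a set $A$
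of arcs, let
\[ \load_d(A)=\sup_{1\le t<\infty}\frac{|\{e\in A: d(e)\le t\}|}{t}. \]
We write $\load(d)$ for the largest load of the set of arcs leaving a vertex, and
$\rad(d)=\max_v\dist_d(s,v)$, where $\dist_d$ is the distance with arc lengths
$d$.
\end{definition}

\begin{lemma}\label{lem:delay}
From a delay function $d$ of finite radius we can compute in polynomial time a
protocol with at most $\load(d)\cdot\rad(d)$ rounds. Conversely, there is a delay
function $d^*$ with values in $\{1,\ldots,\OPT,\infty\}$, load at most 1 and
radius $\OPT$.
\end{lemma}

\begin{proof}
Let each vertex, once informed, use its arcs of finite delay in order of
non-decreasing delay. Arc $e$ has position at most $\load(d)\,d(e)$ in this order.
Hence $v$ is informed by round $\load(d)\,\dist_d(s,v)$.

Conversely, suppose an optimal protocol informs $v$ in round $t(v)$. For each
$v\ne s$ choose a vertex $u$ that calls it in this round, and set
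$d^*(uv)=t(v)-t(u)$. All other delays are infinite. The finite delays leaving a
vertex are distinct positive integers, and $\dist_{d^*}(s,v)=t(v)$. \qed
\end{proof}

\subsubsection*{Graph widths}
We assume familiarity with tree decompositions \cite{Cygan}. For a partition
$\cP$ of $V$ into connected sets, $G/\cP$ is the graph obtained by contracting
each part. The graph $\Gamma_t$ is the $t\times t$ grid with parallel diagonals
added in all its cells, and with one corner joined to all other boundary
vertices. We use three known results.

\begin{description}
\item[(W1)] For an $n$-vertex graph of treewidth $w\ge1$, a rooted binary tree
decomposition of width $O(w)$, height $O(\log n)$ and polynomial size can be
computed in time $2^{O(w)}n^{O(1)}$ \cite{BDDFLP,BH}.
\item[(W2)] For a planar graph $G$, a partition $\cP$ into geodesics and a tree
decomposition of $G/\cP$ of width at most 8 can be computed in time $O(n^2)$
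\cite{PS}.
\item[(W3)] There is a constant $C$ such that every connected planar graph of
treewidth at least $Ct$ can be turned into $\Gamma_t$ by contracting edges
\cite{FGT}; see also \cite[Chapter 7]{Cygan}.
\end{description}

The next notion lets us treat our two graph classes together.

\begin{definition}
For $a\in\{1,2\}$ and $w\ge1$, an \emph{$(a,w)$-layout} consists of a partition
$\cP$ of $V$ into geodesics, one of which is $\{s\}$, and a partition $\cA$ of the
arcs into non-empty sets called \emph{accounts}, such that:
\begin{enumerate}
\item The arcs of an account have a common tail, and every vertex is the tail of
at most $a$ accounts.
\item If $a=1$, all geodesics of $\cP$ are single vertices.
\item The following graph $J$ on $\cP\cup\cA$ has treewidth at most $w$: an
account is adjacent to every geodesic that contains an endpoint of one of its
arcs.
\end{enumerate}
\end{definition}

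We write $P(v)$ for the member of $\cP$ containing $v$. The \emph{owner} of an
account with tail $u$ is $P(u)$. Once a layout is fixed, ``geodesic'' means a
member of $\cP$.

\begin{lemma}\label{lem:hier}
Given an $(a,w)$-layout, we can compute in time $2^{O(w)}n^{O(1)}$ a rooted tree
of polynomial size, called the \emph{hierarchy}, whose nodes are the geodesics,
the accounts and some dummy nodes, such that:
\begin{enumerate}
\item The root is $\{s\}$, every node has at most two children, and there are
$O(w\log n)$ levels.
\item Of two nodes adjacent in $J$, one is an ancestor of the other. Every account
lies below its owner.
\item For a node $x$, let $\partial x$ consist of the proper ancestors of $x$ that
have a $J$-neighbor in the subtree of $x$, together with the owners of the
accounts among them. Then $|\partial x|=O(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (W1) to $J$. Add to every bag the node $\{s\}$ and the owners of the accounts
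in that bag. An account is adjacent to its owner, so this is still a tree
decomposition of width $O(w)$. Replace each bag by a chain of the elements for
which it is the topmost bag. In the chain, geodesics come before accounts, $\{s\}$
comes first if present, and a dummy node comes last. Attach the chains of the
child bags to this dummy node.

Item 1 is immediate. Two adjacent nodes share a bag, so their topmost bags are
ancestors of that bag. Also, every bag containing an account contains its owner.
This gives item 2. If $x$ is in the chain of a bag, then by the connectivity
property of tree decompositions this bag contains $\partial x$. This gives item 3.
\qed
\end{proof}

The root has level 0, and $\lev(x)$ is the level of $x$. We fix an integer
$h=\Theta(w\log n)$ that exceeds all levels. Let $\bag(x)=\partial x\cup\{x\}$, and
let $V_x$ be the set of vertices on the geodesics in the subtree of $x$. The
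\emph{home} of an arc $uv$ is the lower of two nodes: its account and $P(v)$. We
record three facts.

\begin{description}
\item[(H1)] If $y$ is a child of $x$, then $\partial y\subseteq\bag(x)$, by the
definition of $\partial$. So the nodes whose bags contain a given geodesic form a
connected subtree.
\item[(H2)] If $u\in V_x$ has a neighbor $v\notin V_x$, then $P(v)\in\partial x$.
Indeed, the account of $uv$ is in the subtree of $x$ and is adjacent to $P(v)$,
which is not in this subtree. In particular, no edge joins $V_y$ to $V_{y'}$ for
siblings $y,y'$.
\item[(H3)] If $x$ is the home of $uv$, then $\bag(x)$ contains the account of $uv$,
$P(u)$ and $P(v)$. Each node is the home of $O(w)$ arcs, since an account has at
most three arcs into any geodesic.
\end{description}

\section{Approximate Monotone Trees}\label{sec:trees}

This section isolates the rounding argument, and does not mention broadcasting.
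The model below extends the Addition Trees of \cite{Lampis} with choices and with
a few more operations. Subtraction is still excluded.

\begin{definition}
A \emph{Monotone Tree} is a rooted tree in which every node has at most two
children, with the following data.
\begin{enumerate}
\item Each node has a list of \emph{labels}. For each parent and child, some pairs
of their labels are declared \emph{compatible}.
\item Each label of a node specifies a circuit that computes the node's
\emph{vector} from the vectors of its children. The circuit may use constants in
$[0,\infty]$, addition, minimum, maximum, and multiplication by positive real
constants. The dimension of the vector depends only on the node, and is 1 at the
root.
\end{enumerate}
A \emph{labeling} of a subtree chooses a label for each of its nodes, so that
parents and children are compatible. The \emph{value} of a labeling of the whole
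tree is the number computed at the root.
\end{definition}

Fix $\delta\in(0,1)$. Two vectors are \emph{close} if, in every coordinate, each
is at most $1+\delta$ times the other. A set of vectors \emph{has $N$ types} if it
can be split into at most $N$ classes of pairwise close vectors. For example,
rounding to powers of $1+\delta$ shows that the numbers in
$\{0,\infty\}\cup[1,4n]$ have $O(\log n/\delta)$ types. When vectors are
concatenated, the bounds on their numbers of types multiply.

\begin{theorem}\label{thm:round}
Consider a Monotone Tree with at most $h$ levels. Suppose that every node has at
most $N$ labels, and that the vectors produced there by all labelings of its
subtree have $N$ types. If the tree has a labeling, we can find one whose value is
at most $(1+\delta)^h$ times the minimum, with $N^{O(1)}$ compatibility tests,
circuit evaluations and vector comparisons per node.
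\end{theorem}

\begin{proof}
We work bottom-up. For each node and each of its labels we keep a table of
labelings of its subtree, with their exact vectors. To fill it, we try all
combinations of entries from the compatible tables of the children. We keep a
combination unless its vector is close to one already in the table. Thus each
table has at most $N$ entries.

Consider any labeling of a subtree with at most $j$ levels. We claim that the
table for its top label has an entry whose vector is at most $(1+\delta)^j$ times
the vector of this labeling. By induction the children have such entries with
factor $(1+\delta)^{j-1}$. For each allowed operation, if the inputs grow by a
factor of at most $\gamma\ge1$, then so does the output. Hence the combination of
these entries is also within factor $(1+\delta)^{j-1}$. Either it is kept, or a
close vector is. The claim at the root proves the theorem. \qed
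\end{proof}

We will take $1/\delta$ proportional to $h$. If we count types coordinate by
coordinate, a polynomial bound on $N$ then allows only $O(\log n/\log\log n)$
coordinates. Our vectors will be much longer, but they will consist mostly of
blocks of the following kind.

\begin{definition}
A \emph{profile} is a function $f:\{0,\ldots,m\}\to[1,4n]$, where $m<n$, such that
for all $i,j$
\[ |f(i)-f(j)|\le|i-j|\le f(i)+f(j). \]
\end{definition}

The example to keep in mind is the list of distances from an outside vertex to
the vertices of a geodesic. Far from its minimum a profile is almost linear, so
little information is needed there.

\begin{lemma}\label{lem:profile}
If $1/\delta$ is an integer, the profiles on $\{0,\ldots,m\}$ have
$2^{O(1/\delta)}n^{O(1)}$ types.
\end{lemma}

\begin{proof}
We give each profile a record, so that profiles with equal records are close.
First record a position $i_0$ where $f$ is minimum, and the power of two $D$ with
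$D/2<f(i_0)\le D$. There are $O(n\log n)$ possibilities. We describe the rest of
the record to the right of $i_0$. The left side is symmetric.

Let $\varphi(r)=f(i_0+r)-r$. This function is non-increasing, drops by at most 2
per step, and has values in $[-D,D]$. Extend it to all real $r\ge0$ by linear
interpolation, keeping it constant after the last position. Since $f(i_0)$ is the
minimum, $f(i_0+r)\ge\max\{D/2,r/2\}$ at every position. Let zone 0 be $[0,2D)$,
and let zone $j\ge1$ be $[2^jD,2^{j+1}D)$. Then $f\ge2^{j-1}D$ in zone $j$, for all
$j\ge0$.

Put $S=16/\delta$. A zone with $2^j\ge S/4$ needs no record, since two profiles
with the same $i_0,D$ differ there by at most $2D\le\delta2^{j-1}D$. Divide every
other zone into $S$ equal intervals. Their length is at most
$\sigma_j=2^{j+1}D/S$. Record $\lfloor\varphi/\sigma_j\rfloor$ at the left endpoint
of each interval. Within an interval $\varphi$ drops by at most $2\sigma_j$. So two
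profiles with the same record differ in zone $j$ by at most
$3\sigma_j\le\delta2^{j-1}D$, and they are close.

The record of zone $j$ is a non-increasing sequence of $S$ integers from a fixed
range of at most $S/2^j+2$ values. Let $r_j=\lfloor2S/2^j\rfloor$. As $S/2^j>4$, we
have $r_j\ge S/2^j+1$. The number of sequences is therefore at most
\[ \binom{S+r_j}{r_j}\le\bigl(e(1+2^j)\bigr)^{2S/2^j}=2^{O(S(j+1)/2^j)}. \]
The product of these bounds over all $j\ge0$ is $2^{O(S)}$. \qed
\end{proof}

\section{Approximation Algorithms}\label{sec:algs}

We first show how to obtain ratio $a(1+O(\eps))$ from an $(a,w)$-layout, and
construct the layouts afterwards. Rescaling $\eps$ by an absolute constant then
gives the stated ratios. We may assume that $\eps=1/k$ for an integer $k\ge2$. Fix
a hierarchy, and set
\[ K=4k+1,\qquad M=2k(K+1),\qquad c=(K+1)M,\qquad \delta=\eps/h,\qquad
\Lambda=\log(h/\eps). \]
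Note that $c=O(1/\eps^3)$ and $(1+\delta)^h\le e^\eps\le1+2\eps$.

We try every integer $T$ with $\ecc(s)\le T<n$ and return the shortest protocol
found. Our time bounds hold for each such $T$. When analyzing the ratio we assume
$T=\OPT$. We call $T$ \emph{short} if $T<ch/\eps$, and \emph{long} otherwise. Let
$\rho=1$ in the short case and $\rho=\lfloor\eps T/h\rfloor\ge1$ in the long case.
Finite delays will be taken from the set
\[ \cD=\{\rho(1+\eps)^j: 0\le j\le L\}, \]
where $L$ is least with $\rho(1+\eps)^L\ge T$. In both cases
$T/\rho=2^{O(\Lambda)}$, so $L=O(\Lambda/\eps)$.

Each case uses a Monotone Tree on the hierarchy. We start with what they have in
common.

A label of $x$ gives a delay in $\cD\cup\{\infty\}$ to every arc whose home is $x$.
It also gives a non-negative integer \emph{promised time} $\theta(v)$ to every
vertex on the geodesics of $\bag(x)$. Each case will restrict these choices. Two
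labels are compatible if their promised times agree on common geodesics. By (H1),
a labeling of the tree amounts to one delay function $d$ and one function $\theta$
on $V$.

The vector of $x$ has a \emph{counter} for each account $A\in\partial x$ and each
$t\in\cD$. It counts the arcs of $A$ with delay at most $t$ whose home is in the
subtree of $x$. It is the sum of the children's counters and a constant given by
the label. A child $y$ with $A\notin\partial y$ contributes 0, as no arc of $A$ has
its home in the subtree of $y$. At the node $A$ itself the same sum counts all arcs
of $A$ with delay at most $t$. Dividing by $t$ and maximizing over $t\in\cD$ gives
$\load_d(A)$. We call this the \emph{penalty} of $A$.

Each case will also define a penalty for the geodesics other than $\{s\}$. The
vector of $x$ contains a \emph{score}, which is the maximum of 1 and of all
penalties in its subtree. The score is the only coordinate at the root. Finite
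penalties will be at most $4n$, so the counters and the score together have
$2^{O(w\Lambda^2/\eps)}$ types. All circuit sizes and bit lengths below are
polynomial in $n$ and $1/\eps$.

We write $m\le2T$ for the largest number of edges of a geodesic.

\subsection{Short Broadcasts}\label{sec:short}

When $T$ is short we can store exact times, provided that they change slowly
along each geodesic.

\subsubsection*{Dynamic Program}
Promised times lie in $\{0,\ldots,T\}$, and differ by at most $k$ on consecutive
vertices of a geodesic. A finite delay is allowed on an arc $uv$ only if
\begin{equation}\label{eq:short}
d(uv)\le(1+\eps)(\theta(v)-\theta(u)).
\end{equation}
By (H3) this is a condition on a single label.

For each vertex $v$ on a geodesic of $\partial x$ we add a \emph{flag} to the vector
of $x$. It is 0 if some arc of finite delay with head $v$ has its home in the
subtree of $x$, and $\infty$ otherwise. It is the minimum of the children's flags
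and a constant given by the label, where a missing flag counts as $\infty$. At a
geodesic $P\ne\{s\}$ we compute flags for the vertices of $P$ in the same way, and
their maximum is the penalty of $P$. All arcs with a head on $P$ have their home in
the subtree of $P$. So the penalty is 0 if every vertex of $P$ has an incoming arc
of finite delay, and $\infty$ otherwise.

\subsubsection*{Analysis}
A geodesic has at most $(T+1)(2k+1)^m$ choices of promised times, and at most
$2^{m+1}$ patterns of flags. Theorem \ref{thm:round} thus applies with
\begin{equation}\label{eq:Nshort}
N=2^{O(w\Lambda^2/\eps+wm\log k)}.
\end{equation}

There is a labeling of value at most $1+2\eps$. To see this, start from the
function $d^*$ of Lemma \ref{lem:delay}, and lower the delay of every arc $e$ along
a geodesic to $\min\{d^*(e),k\}$. A vertex now has at most $t$ outgoing arcs of
delay at most $t$ if $t<k$, and at most $t+2$ otherwise. So the load is at most
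$1+2\eps$. Let $\theta$ be the resulting distance from $s$, which is an allowed
choice. Keep the arcs of a shortest-path tree, round their delays up to $\cD$, and
make all other delays infinite. Then (\ref{eq:short}) holds, no load increases,
and all geodesics have penalty 0.

Hence we find a labeling of value at most $(1+2\eps)^2$. In it every $v\ne s$ has
an incoming arc $uv$ satisfying (\ref{eq:short}), and in particular
$\theta(u)<\theta(v)$. By induction on $\theta(v)$ we get
$\dist_d(s,v)\le(1+\eps)\theta(v)$. Every vertex has at most $a$ accounts, so Lemma
\ref{lem:delay} gives a protocol with at most $a(1+2\eps)^2(1+\eps)T$ rounds.

\subsection{A Relaxation}\label{sec:relax}

For long broadcasts we have to round times. We now introduce a relaxation in
which every chain of dependencies between times has length at most $h$.

Fix a delay function $d$ and a geodesic $P\ne\{s\}$. Let $G_P$ be the digraph formed
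by all arcs whose head is in $V_P$. The account of such an arc is either above or
below $P$. In the first case the arc is \emph{paid} at $P$ and has length $d(e)$. In
the second case it is \emph{free} at $P$ and has length 1. Since accounts lie below
their owners, all arcs inside $V_P$ are free.

A \emph{route} for $P$ is a directed path of $G_P$ from a vertex $q\notin V_P$ to a
vertex of $V_P$. Only its first arc can be paid, and $P(q)\in\partial P$ by (H2). We
define \emph{relaxed times} $\tau$ from the top down, starting with $\tau(s)=0$. For
$v\in V_P$ let
\[ \tau_P(v)=\min\{\tau(q)+\ell:\mbox{ there is a route for $P$ of length $\ell$
from $q$ to $v$}\}, \]
and set $\tau(v)=\tau_P(v)$ for $v\in P$. We also write $\tau_P(q)=\tau(q)$ when
$P(q)$ is above $P$.

\begin{lemma}\label{lem:mono}
If $P\ne\{s\}$ is above the geodesic $P'$, then $\tau_P(v)\le\tau_{P'}(v)$ whenever
the right-hand side is defined.
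\end{lemma}

\begin{proof}
We use induction on the level of $P'$. Suppose first that $P(v)$ is above $P'$. If
$P(v)$ is $P$ or is above $P$, both sides equal $\tau(v)$. Otherwise the claim is the
inductive hypothesis for $P(v)$.

Now let $v\in V_{P'}$. Every arc of $G_{P'}$ belongs to $G_P$, and is no longer there,
because an arc that is paid at $P$ is also paid at $P'$. So for a route for $P'$ of
length $\ell$ from $q$ to $v$ we have $\tau_P(v)\le\tau_P(q)+\ell\le\tau(q)+\ell$,
using the first case. \qed
\end{proof}

The relaxation lets a vertex use any number of free arcs at once. To make do with
few of them we use the portal lemma of \cite{Klein,Thorup}, whose short proof we
include.

\begin{lemma}\label{lem:portal}
Let $X$ be a non-empty set of vertices on a geodesic $P$. Suppose that
$\ell:X\to(0,\infty)$ satisfies $\dist_P(u,v)\le\ell(u)+\ell(v)$ for all $u,v\in X$.
Then we can select at most $K$ \emph{portals} in $X$, so that every $v\in X$ has a
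portal $p$ with $\ell(p)+\dist_P(p,v)\le(1+\eps)\ell(v)$.
\end{lemma}

\begin{proof}
Select a vertex $p_0$ minimizing $\ell$, and let $D=\ell(p_0)$. Scan $X$ from $p_0$
towards one end of $P$. Select $v$ whenever the last selected portal fails the
required inequality. The quantity $\ell(v)-\dist_P(p_0,v)$ equals $D$ at $p_0$, is
never below $-D$, and drops by more than $\eps D$ from each portal to the next. So
at most $2k$ more portals are selected. Do the same towards the other end. \qed
\end{proof}

The next lemma is the main step. Its idea is that a vertex which starts free
calls at many levels can serve these levels one after another. By Lemma
\ref{lem:mono}, a lower level never needs the vertex earlier than a higher one. The
waiting times therefore add up to $O(ch)$ over a whole chain of dependencies.

\begin{lemma}\label{lem:convert}
Suppose that $\load_d(A)\le\lambda$ for all accounts, where $\lambda\ge1$, and that
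$\tau(v)\le R<\infty$ for all vertices. Then we can compute in polynomial time a
delay function $d'$ with
\[ \load(d')\le a(\lambda+\eps)\qquad\mbox{and}\qquad\rad(d')\le(1+\eps)R+ch. \]
\end{lemma}

\begin{proof}
We make \emph{offers} to arcs, and $d'(e)$ is the smallest offer made to $e$. The
first offers are the following.
\begin{description}
\item[(O1)] Every arc $e$ is offered $d(e)+M$.
\end{description}
We process the geodesics in order of level and mark vertices as \emph{reached}.
Initially only $s$ is reached, and we put $i(s)=0$. Processing $P$ marks only
vertices of $V_P$, and afterwards all vertices of $P$ are reached. If $v$ is first
reached at $P$, we put $i(v)=\lev(P)$ and ensure that
\begin{equation}\label{eq:inv}
\dist_{d'}(s,v)\le(1+\eps)\tau_P(v)+c\,i(v).
\end{equation}
Such a $P$ is $P(v)$ or lies above it, so $\tau_P(v)\le\tau(v)$ by Lemma
\ref{lem:mono}. Thus (\ref{eq:inv}) gives the bound on the radius.

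\medskip\noindent\emph{Choosing trees.}
Let $P\ne\{s\}$ have level $i$, and fix a shortest-path forest of $G_P$ for $\tau_P$.
From each unreached $v\in P$, walk backwards in the forest to the first reached
vertex $o$. We call $o$ the \emph{origin} of $v$. It exists because routes start on
geodesics above $P$. For a vertex $u$ after $o$ on this forest path, let
$\ell(u)=\tau_P(u)-\tau_P(o)$. Then $\ell(u)\ge\dist_G(o,u)\ge1$.

Since $P$ is a geodesic, Lemma \ref{lem:portal} applies to the vertices of $P$ with a
given origin $o$. Let $F_o$ be the union of the forest paths from $o$ to the selected
portals. It is a tree with at most $K$ leaves. Its non-root vertices are unreached,
and none of them is in the tree of another origin. Only arcs leaving its root can
be paid.

An origin $o\ne s$ was first reached at a geodesic $P_0$ that is $P(o)$ or lies above
it. Either $o\in V_P$ or $P(o)$ is above $P$, so one of $P_0,P$ is an ancestor of the
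other. As $P_0$ was processed earlier, it is above $P$. Hence $i(o)<i$, and
(\ref{eq:inv}) and Lemma \ref{lem:mono} give
\[ \dist_{d'}(s,o)\le(1+\eps)\tau_P(o)+c\,i(o). \]
Both conclusions also hold for $o=s$. We make these offers.
\begin{description}
\item[(O2)] Every free arc of $F_o$ leaving $o$ is offered $M(i-i(o))$.
\item[(O3)] Every arc of $F_o$ whose tail is not $o$ is offered 1 if its tail has one
child in $F_o$, and $M$ otherwise.
\end{description}
Compare the delays on a path from the root of $F_o$ with the lengths in $G_P$. The
first arc exceeds its length by at most $M(i-i(o))$, by (O1) or (O2). At most $K-1$
other arcs exceed their length, each by at most $M$. Since $c\ge M$, we have
$c\,i(o)+M(i-i(o))\le c(i-1)+M$. So every non-root vertex $u$ of $F_o$ satisfies
\begin{equation}\label{eq:tree}
\dist_{d'}(s,u)\le\alpha(u)+c(i-1)+KM,\qquad\mbox{where }
\alpha(u)=(1+\eps)\tau_P(o)+\ell(u).
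\end{equation}
As $\alpha(u)\le(1+\eps)\tau_P(u)$, this proves (\ref{eq:inv}) for these vertices.

\medskip\noindent\emph{Relaying along $P$.}
If $P$ had no unreached vertices there is nothing more to do. Otherwise, for
$v\in P$ let $\beta(v)=\min_p(\alpha(p)+\dist_P(p,v))$, over the portals $p$ of all
origins. Unless $v$ is a portal with $\alpha(v)=\beta(v)$, it has a neighbor on $P$
where $\beta$ is smaller by 1. Choose one such neighbor as its \emph{predecessor}.
\begin{description}
\item[(O4)] Every arc along $P$ is offered $M$. If $u$ is the predecessor of $v$, and
$u$ has a predecessor itself, then $uv$ is also offered 1.
\end{description}
Following predecessors back to a portal and using (\ref{eq:tree}), we get
\[ \dist_{d'}(s,v)\le\beta(v)+c(i-1)+(K+1)M=\beta(v)+ci. \]
If $v$ was unreached and has origin $o$, the choice of portals gives
$\beta(v)\le(1+\eps)(\tau_P(o)+\ell(v))=(1+\eps)\tau_P(v)$. So (\ref{eq:inv}) holds
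for $v$. We finish by marking all vertices of $P$ and of the trees $F_o$ as reached.

\medskip\noindent\emph{The load.}
Fix a vertex $u$ and a number $t\ge1$. We count the arcs leaving $u$ that have an
offer of at most $t$. During the whole construction $u$ is a non-root vertex of at
most one tree, because it is then marked. So (O3) concerns at most $K$ of its arcs,
and offers 1 to at most one. Rule (O4) concerns at most two of its arcs. It offers 1
to at most one, since it never does so for the arc from $u$ to its own predecessor.
If $a=1$, rule (O4) concerns no arcs at all. Every offer other than 1 is at least $M$.
For $t<M$ the count is therefore at most $a\le at$.

Now let $t\ge M$. Rule (O1) contributes at most $a\lambda t$ arcs. Rule (O2) can apply
to $u$ at $P$ only if an account of $u$ lies below $P$. This happens for at most $a$
geodesics on each level, and each of them contributes at most $K$ arcs. The offer is
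at most $t$ only on the levels $i$ with $1\le i-i(u)\le t/M$. The total count is at
most
\[ a\lambda t+aKt/M+K+2\le at\left(\lambda+\frac{2K+2}{M}\right)=a(\lambda+\eps)t, \]
as required. \qed
\end{proof}

\subsection{Long Broadcasts}\label{sec:long}

We now optimize the relaxation. Recall that $\rho=\lfloor\eps T/h\rfloor$ and
$ch\le\eps T$.

\subsubsection*{Dynamic Program}
Cut each geodesic into blocks of $\rho$ consecutive vertices, of which the last may
be shorter. Promised times are multiples of $\rho$ in $[0,(1+5\eps)T]$. They are
constant on each block, and differ by at most $\rho$ between consecutive blocks.

For $v\in P\ne\{s\}$, the \emph{stretch} of $v$ is the minimum of
\[ \frac{\ell}{\theta(v)-\theta(q)} \]
over the routes for $P$ that end in $v$ and start at a vertex $q$ with
$\theta(q)<\theta(v)$, where $\ell$ is the length of the route. An empty minimum is
$\infty$. The penalty of $P$ is the largest stretch of its vertices. The denominator
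is an exact constant given by the label of $P$, so no stored quantity is ever
subtracted.

To compute the stretch we need the delays of paid arcs whose homes may be far below
$P$. For a node $x$, an account $A\in\partial x$, a geodesic $Q\in\partial x$ and a
vertex $q\in Q$, consider the walks that
\begin{enumerate}
\item start with an arc $e\in A$ whose head is in $V_x$,
\item continue for zero or more steps inside $V_x$, and
\item take an arc from $V_x$ into $Q$ and then follow $Q$ to $q$.
\end{enumerate}
The first arc has length $d(e)$ and all the others have length 1. Let
$f^x_{A,Q}(q)$ be the minimum length of such a walk. We add all these numbers to the
vector of $x$. In the formulas below, a number that is missing at a child $y$ counts
as $\infty$. This is correct: if $A\notin\partial y$ then no arc of $A$ has its head
in $V_y$, and if $Q\notin\partial y$ then no edge joins $V_y$ to $Q$.

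If $x$ is not a geodesic, then $V_x$ is the union of the sets $V_y$ of its children,
with no edges between them. So $f^x_{A,Q}=\min_yf^y_{A,Q}$.

Let $x=P$ be a geodesic, and let $u$ be the tail of $A\in\partial P$. For $p\in P$, let
$r_A(p)$ be the minimum of the numbers $f^y_{A,P}(p)$ of the children and, if
$up\in A$, of $d(up)$. Such an arc has home $P$, so its delay is part of the label.
Let $\kappa(p,q)$ be the minimum number of steps of a walk from $p$ to $q$ as in items
2 and 3. It does not depend on the labeling. A walk inside $V_P$ either stays in one
set $V_y$, or can be split at its first vertex on $P$. Therefore
\[ f^P_{A,Q}(q)=\min\Bigl\{\min_yf^y_{A,Q}(q),\ \min_{p\in P}\bigl(r_A(p)+\kappa(p,q)
\bigr)\Bigr\}. \]
For the same reason, and because $P$ is a shortest path, the shortest route to
$v\in P$ that starts with an arc of $A$ has length
$\min_{p\in P}(r_A(p)+\dist_P(p,v))$. Every paid arc belongs to an account in
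$\partial P$, and routes with a free first arc have lengths independent of $d$. So the
stretch, and with it the penalty, can be computed by the allowed operations.

\subsubsection*{Analysis}
We first bound $N$. Each function $f=f^x_{A,Q}$ is either identically $\infty$ or a
profile on $Q$. Indeed, walks can be extended along $Q$, so $f$ changes by at most 1 per
step. Also $f(q)\ge\dist_G(u,q)$ for the tail $u$ of $A$. Since $Q$ is a geodesic, this
gives $\dist_Q(q,q')\le f(q)+f(q')$. Finite delays are at most $2n$, so finite values
of $f$ lie in $[1,4n]$.

A vector contains $O(w^2)$ such functions. Each has $2^{O(h/\eps)}n^{O(1)}$ types by
Lemma \ref{lem:profile}. If $m=0$, each is a single number and has $2^{O(\Lambda)}$
types. A geodesic has at most $O(T/\rho)\cdot3^{m/\rho}$ choices of promised times,
and $m/\rho\le4h/\eps$. Thus Theorem \ref{thm:round} applies with
\begin{equation}\label{eq:Nlong}
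N=2^{O(w\Lambda^2/\eps+w^2h/\eps)}\mbox{ in general,}\qquad
N=2^{O(w\Lambda^2/\eps+w^2\Lambda)}\mbox{ if }m=0.
\end{equation}

Next we exhibit a labeling of value 1. Obtain $d$ from $d^*$ by rounding finite delays
up to $\cD$. All loads are at most 1, and $d\le(1+\eps)d^*+\rho$. Write
$t^*(v)=\dist_{d^*}(s,v)$. We claim that the relaxed times of $d$ satisfy
\begin{equation}\label{eq:tau}
\tau(v)\le(1+\eps)t^*(v)+\rho\,\lev(P(v)).
\end{equation}
This holds for $s$. For $v\in P\ne\{s\}$, take a $d^*$-shortest path from $s$ to $v$,
and let $q$ be its last vertex outside $V_P$. The part from $q$ on is a route. It has at
most one paid arc, so its length is at most $(1+\eps)(t^*(v)-t^*(q))+\rho$. Since
$P(q)$ is above $P$, induction on the level gives (\ref{eq:tau}).

Let $\bar v$ be the first vertex of the block of $v$, and define
\[ \theta(v)=\rho\lceil\tau(\bar v)/\rho\rceil+3\rho\,\lev(P(v)). \]
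Arcs along a geodesic are free at that geodesic, so $\tau$ changes by at most 1 per
step along it. Hence $\theta$ differs by at most $\rho$ between consecutive blocks, and
\begin{equation}\label{eq:theta}
\tau(v)-\rho<\theta(v)-3\rho\,\lev(P(v))<\tau(v)+2\rho.
\end{equation}
Levels are at most $h-1$, so (\ref{eq:tau}) and (\ref{eq:theta}) give
$\theta(v)\le(1+\eps)T+4\rho h\le(1+5\eps)T$. Thus $\theta$ is an allowed choice.
Suppose that $v\ne s$ lies on a geodesic of level $i$, and that $\tau(v)$ is attained
by a route of length $\ell$ from $q$. By (\ref{eq:theta}),
\[ \theta(q)+\ell<\tau(q)+2\rho+3\rho(i-1)+\ell=\tau(v)-\rho+3\rho i<\theta(v). \]
So all stretches are at most 1, and the labeling has value 1.

Theorem \ref{thm:round} therefore finds a labeling $(d,\theta)$ of value
$z\le1+2\eps$. Its relaxed times satisfy $\tau(v)\le z\theta(v)$, by induction on the
level. This is clear for $s$. For any other $v$, the route that attains its stretch
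gives $\tau(v)\le\tau(q)+z(\theta(v)-\theta(q))\le z\theta(v)$. We apply Lemma
\ref{lem:convert} with $\lambda=z$ and $R=z(1+5\eps)T$, and then Lemma
\ref{lem:delay}. The number of rounds of the resulting protocol is at most
\[ a(z+\eps)\bigl((1+\eps)z(1+5\eps)T+ch\bigr)=a(1+O(\eps))T. \]

\subsection{Bounded Treewidth}

Let $G$ have treewidth $w$. Make every vertex a geodesic, and put all arcs leaving it
in one account. In a tree decomposition of $G$, replace each vertex by its geodesic
and its account. This is a tree decomposition of $J$, so we have a
$(1,2w+1)$-layout with $m=0$.

We obtain ratio $1+O(\eps)$. By (\ref{eq:Nshort}) and (\ref{eq:Nlong}), the running
time is
\[ 2^{O(w\Lambda^2/\eps+w^2\Lambda)}n^{O(1)},\qquad\mbox{where }
\Lambda=O(\log(w/\eps)+\log\log n). \]
The exponent is at most $XY$, with $X=(w/\eps)^{O(1)}$ and $Y=(1+\log\log n)^2$. Since
$XY\le X^2+Y^2$ and $Y^2=O(\log n)$, Theorem \ref{thm:tw} follows.

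\subsection{Planar Graphs}

It remains to construct a layout for planar graphs. We use the fact that contracting
disjoint stars cannot turn a planar graph of very large treewidth into one of small
treewidth. Statements of this kind are known (see \cite{BT}), and we prove the case
we need.

\begin{lemma}\label{lem:planar}
A $(2,O(1))$-layout of a connected planar graph can be computed in polynomial time.
\end{lemma}

\begin{proof}
Fix a planar embedding and take the partition $\cP$ of (W2). For a vertex $u$, the
edges of $P(u)$ at $u$ cut the cyclic order of its other edges into at most two
non-empty intervals, which we call \emph{sides}. The arcs leaving $u$ along one side
form an account. The arcs leaving $u$ along $P(u)$ are added to one of these accounts.
If $u$ has no sides, they form an account by themselves.

Define a graph $H$ on $\cP\cup\cA$ as follows. Join every account to its owner. For
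every edge $uv$ between different geodesics, join the accounts of $uv$ and $vu$. This
graph is planar. To draw it, move the edges of each side of $u$ to a new vertex next to
$u$, and join this vertex to $u$. No crossing is needed, because the edges of a side are
consecutive. Then contract every geodesic. Accounts that come from no side are added
as pendant vertices.

Each geodesic forms a star in $H$ with the accounts it owns, and contracting these
stars gives $G/\cP$. So $H$ is connected, and it has a tree decomposition in which
every bag is a union of at most 9 stars.

Suppose that $H$ can be contracted to $\Gamma_{129}$. The non-boundary vertices of
$\Gamma_{129}$ form a $127\times127$ grid with diagonals. Call them \emph{inner}, and
mark one vertex of $H$ in the branch set of each inner vertex. As in any tree
decomposition, there is a bag $X$ such that every component of $H-X$ contains at most
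half of the marked vertices. The contraction maps a star into the closed neighborhood
of one vertex, and such a neighborhood has at most 7 inner vertices. So $X$ meets the
branch sets of at most 63 inner vertices. At least 64 inner rows and at least one
inner column are untouched. Their branch sets together form a connected subgraph of
$H-X$ with more than half of the marked vertices, a contradiction. By (W3), $H$ has
treewidth less than $129C$.

Take a tree decomposition of $H$ of this width, and add to every bag the owners of its
accounts. This is a tree decomposition of $J$. Indeed, if $uv$ joins different
geodesics, the account of $uv$ shares a bag with the account of $vu$, and hence with
$P(v)$. Finally, split $P(s)$ into $\{s\}$ and at most two other geodesics, keeping the
accounts. This increases the width by at most 2. \qed
\end{proof}

With this layout we obtain ratio $2+O(\eps)$. We have $w=O(1)$ and $h=O(\log n)$, so
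$\Lambda^2=O(h/\eps)=O(\log n/\eps)$. In the short case $m\le2T=O(\log n/\eps^4)$.
Both (\ref{eq:Nshort}) and (\ref{eq:Nlong}) are then $n^{O(1/\eps^5)}$, which proves
Theorem \ref{thm:planar}.

\subsection{Planar Graphs of Bounded Degree}

For Theorem \ref{thm:deg} no rounding is needed. Broadcast along a breadth-first
search tree, with every vertex calling the child with the largest subtree first. On a
path from the root at most $\log n$ calls are not first calls, because each of them at
least halves the size of the subtree. This protocol takes at most
$\ecc(s)+\Delta\log n$ rounds, which suffices if $\OPT\ge\Delta\log n/\eps$.

We also test exactly, for each $T$ with $\ecc(s)\le T<\Delta\log n/\eps$, whether
$\OPT\le T$. We may assume that a vertex, once informed, calls all its neighbors in
consecutive rounds. Then neighbors are informed at most $\Delta$ rounds apart. Take
the partition of (W2). A \emph{state} of a geodesic gives each of its vertices $v$ an
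order of its neighbors, a time $\theta(v)\in\{0,\ldots,T\}$ and, if $v\ne s$, a parent
among its neighbors. The times of consecutive vertices must differ by at most
$\Delta$. A geodesic has at most $2T+1=O(\log n)$ vertices, so for fixed $\Delta$ and
$\eps$ it has polynomially many states.

We require $\theta(v)\ge\theta(u)+j$ whenever $u$ is the parent of $v$ and $v$ is
$j$-th in the order of $u$. States satisfying all these constraints exist exactly when
$\OPT\le T$, and they describe a protocol. Each constraint involves one geodesic or two
adjacent ones. Standard dynamic programming on the width-8 decomposition of $G/\cP$
thus finds such states in polynomial time. Returning the shortest protocol found
proves Theorem \ref{thm:deg}.

\section{Conclusions}

Multiplicative rounding, applied to a suitable relaxation, gives an efficient
approximation scheme for \TB\ on graphs of bounded treewidth and a constant ratio on
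planar graphs. The main question we leave open is whether planar graphs of unbounded
degree admit an approximation scheme. With our approach one would have to decide how
the vertices of a long geodesic share their calls between its two sides, and we do not
know how to do this with a polynomial number of states.

It would also be interesting to obtain a constant ratio for all graphs excluding a fixed
minor, or an approximation scheme parameterized by clique-width. Planarity enters the
proof of Theorem \ref{thm:planar} only through Lemma \ref{lem:planar}, so the ratio
$2+\eps$ holds for every class in which $(2,O(1))$-layouts can be computed in polynomial
time.

\end{document}
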